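\documentclass[11pt]{scrartcl}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\P{\mathbb P}\def\Q{\mathbb Q}\def\E{\mathbb E}
\def\C{\mathbb C}\def\R{\mathbb R}\def\D{\mathbb D}\def\Z{\mathbb Z}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cE{\mathcal E}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\fG{\mathfrak G}
\def\eps{\varepsilon}\def\la{\langle}\def\ra{\rangle}
\def\dbar{\bar\partial}\def\1{\mathbf 1}
\def\sA{\mathsf A}\def\sB{\mathsf B}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Near-critical dimers and SLE$_2$ with arbitrary drift}
\author{Claude}
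\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study loop-erased random walk when the walk approximates a Brownian motion with drift $\alpha$. A scaling limit was known for $\alpha=\nabla\varphi$ with $\Delta\varphi+|\nabla\varphi|^2\ge0$, in which case the drift can be traded for a killing rate. We show that (a) the limit exists for \emph{every} bounded measurable $\alpha$, on \emph{every} sequence of planar graphs satisfying the invariance principle; (b) its driving function solves an explicit stochastic differential equation; and (c) it is covariant under all conformal maps. It follows that the Temperleyan tree of the near-critical dimer model converges for an arbitrary continuous perturbation of the weights. The proof combines a discrete Girsanov transform on general graphs, the Bers--Vekua similarity principle, and an $L^2$ estimate along SLE$_2$.
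\end{abstract}

\tableofcontents

\section{Introduction}

The programme of Makarov and Smirnov \cite{MS} asks for a description of near-critical planar models by Loewner evolutions whose driving function carries a drift. Its basic example is the loop-erased random walk (LERW). At criticality LERW converges to SLE$_2$, by Lawler, Schramm and Werner \cite{LSW}. Yadin and Yehudayoff \cite{YY} proved that this remains true on any planar graph whose walk converges to Brownian motion. If the walk is killed at a small constant rate, the limit is massive SLE$_2$ \cite{BBK,MS}, as proved in detail by Chelkak and Wan \cite{CW}.

Near-critical dimers lead to a different perturbation, in which the walk has a drift. In this paper we treat all bounded drifts, in the generality of \cite{YY}.

\subsection{Near-critical dimers and walks with drift}\label{s:dimers}

Temperley's bijection \cite{KPW} turns dimers on a Temperleyan piece of the square or hexagonal lattice into a wired spanning tree. The tree lives on $\delta\Z^2$ or on the directed triangular lattice of mesh $\delta$, and its branches are LERWs. Let $e_k=i^k$ ($0\le k\le3$) in the first case and $e_k=e^{2\pi ik/3}$ ($0\le k\le2$) in the second. In the \textbf{near-critical} regime the edge from $v$ to $v+\delta e_k$ has weight
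\begin{equation}\label{weights}
1+\delta c_k^\delta(v),\qquad c_k^\delta\to c_k\text{ uniformly},\qquad c_k\text{ bounded and continuous}.
\end{equation}
By the Stroock--Varadhan theorem the walk converges to the diffusion
\begin{equation}\label{diffusion}
dX_t=dB_t+\alpha(X_t)\,dt,
\end{equation}
with $\alpha=\frac12\sum_kc_ke_k$ and $\alpha=\frac23\sum_kc_ke_k$ respectively. We identify $\R^2$ with $\C$.

Berestycki and Haunschmid-Sibitz \cite[Theorem 1.5]{BHS} proved convergence of the LERW on the triangular lattice under the assumption
\begin{equation}\label{old}
\alpha=\nabla\varphi,\qquad \varphi\text{ smooth},\qquad \Delta\varphi+|\nabla\varphi|^2\ge0 .
\end{equation}
Under \eqref{old} the drift is equivalent to killing. They expect the sign condition to be superfluous, and they point out \cite[Remark 5.1]{BHS} that the resolvent identities behind their proof are hard to make sense of for $\frac12\Delta+\alpha\cdot\nabla$. Rey \cite{Rey} extended their results to isoradial graphs, and Berestycki, Mason and Rey \cite{BMR} identified the limiting height function with a sine-Gordon field. Both works rely on the equivalence between drift and killing.

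Two other recent papers are close to ours. Cai, Li, Shiraishi and Xia \cite{CLSX} treat a constant negative killing rate on the square lattice. Berestycki and Sauzedde \cite{BS} obtain the joint limit of simple random walk on $\Z^2$ and its loop-erasure. Together with Girsanov's theorem, their result suggests another route to the existence of a limit on that lattice. We use neither paper.

\subsection{Assumptions on the graphs}

Fix a bounded domain $V\subset\C$, a compact set $V_0\subset V$, and a bounded Borel vector field $\alpha$ on $V$. For $\delta$ in a sequence tending to $0$, let $\cG_\delta$ be a simple graph drawn in the plane without crossings, with finitely many edges meeting $V$. Let $p_\delta(x,y)$ be transition probabilities supported on its edges, such that the walk leaves $V$ almost surely. No reversibility is assumed. We view the walk as a continuous curve running along the edges. Curves are compared in the uniform distance up to reparametrisation. We assume:
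\begin{itemize}
\item[(H1)] The largest diameter of an edge meeting $V$ tends to $0$, and every point of $V$ is a limit of vertices of $\cG_\delta$.
\item[(H2)] If $x_\delta\to x\in V$, the walk from $x_\delta$ converges in law to the diffusion \eqref{diffusion} from $x$, both being stopped on hitting $\partial V$.
\end{itemize}
We need no crossing estimate, no rate of convergence and no control on the time parametrisation.

\subsection{\texorpdfstring{SLE$_2$}{SLE2} with drift}

On the unit disc $\D$ put
\[
Y(z)=1-|z|^2,\qquad r(z)=|1-z|,\qquad P(z)=\Re\frac{1+z}{1-z}=\frac{Y}{r^2},\qquad Q(z)=\Im\frac{2z}{(1-z)^2}.
\]
Thus $P$ is the Poisson kernel, and $Q$ is the derivative of $P(e^{-i\theta}z)$ at $\theta=0$.

The \textbf{pullback} of a drift $\alpha$ by a conformal map $f$ is $f^*\alpha=\overline{f'}\,(\alpha\circ f)$. Up to a time change, $f^{-1}$ maps the diffusion with drift $\alpha$ to the diffusion with drift $f^*\alpha$. Let $\cB_A$ be the set of Borel fields $\beta$ on $\D$ with
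\[
\|\beta\|_{L^2(\D)}\le A,\qquad Y|\beta|\le A .
\]
By the Schwarz--Pick lemma, $\cB_A$ is stable under pullback by conformal maps of $\D$ into itself. A field on a simply connected domain is \textbf{admissible} if its pullback to $\D$ lies in some $\cB_A$. Bounded fields on bounded domains are admissible. Set
\[
I(\beta)=\int_\D|\beta|\,r^{-2},\qquad I^*(\beta)=\int_\D|\beta|\,r^{-2}\,Y^{-1/10}.
\]

Let $G$ be the Green function of $-\frac12\Delta$ in $\D$. For compactly supported $\beta\in\cB_A$, define $P^\beta$ and $Q^\beta$ by the \textbf{resolvent identities}
\begin{equation}\label{resolvent}
P^\beta=P+\int_\D G(\cdot,y)\la\beta,\nabla P^\beta\ra(y)\,dy,\qquad
Q^\beta=Q+\int_\D G(\cdot,y)\la\beta,\nabla Q^\beta\ra(y)\,dy .
\end{equation}
We show in Section \ref{s:kernel} that these functions extend by continuity to all $\beta\in\cB_A$ with $I^*(\beta)<\infty$, and that $P^\beta>0$. We put
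\[
\lambda(\beta)=Q^\beta(0)/P^\beta(0),
\]
and $\lambda(\beta)=0$ if $I^*(\beta)=\infty$.

Let $(g_t)$ be the radial Loewner flow in $\D$ driven by $e^{i\xi_t}$, with $g_t'(0)=e^t$. Write
\[
w_t=e^{-i\xi_t}g_t,\qquad f_t=w_t^{-1},\qquad \beta_t=f_t^*\beta,\qquad\lambda_t=\lambda(\beta_t).
\]
So $\beta_t$ is the drift as seen from the tip of the curve.

\begin{thm}\label{T:SLE}
Let $\beta\in\cB_A$ and $\theta\in\R$. For radial SLE$_2$ from $e^{i\theta}$, almost surely $I^*(\beta_t)<\infty$ for almost every $t$, and
\[
\cE_t=\exp\Big(\int_0^t\lambda_s\,d\xi_s-\int_0^t\lambda_s^2\,ds\Big)
\]
is a positive martingale. The law with density process $\cE$ is the unique weak solution of
\begin{equation}\label{SDE}
d\xi_t=\sqrt2\,dB_t+2\lambda_t\,dt,\qquad\xi_0=\theta,
\end{equation}
for which $\lambda$ is almost surely locally square integrable.
\end{thm}

We call the resulting curve \textbf{SLE$_2^\beta$} from $e^{i\theta}$. If $\psi:\D\to\Omega$ is conformal and $\alpha$ is admissible, SLE$_2^\alpha$ in $\Omega$ from the prime end $\psi(e^{i\theta})$ to $\psi(0)$ is the image of SLE$_2^{\psi^*\alpha}$ under $\psi$.

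\subsection{Main results}

Let $\Omega_\delta\subset V_0$ be simply connected domains and let $o_\delta\in\Omega_\delta$ be vertices. Let $\psi_\delta:\D\to\Omega_\delta$ be conformal maps with $\psi_\delta(0)=o_\delta$. We assume \textbf{Carath\'eodory convergence}: $\psi_\delta$ converges locally uniformly to a conformal map $\psi:\D\to\Omega$. Put $o=\psi(0)$. Run the walk from $o_\delta$ until it hits $\partial\Omega_\delta$, and let $\gamma^\delta$ be the time reversal of its loop-erasure.

\begin{thm}\label{T:main}
Assume (H1) and (H2).
\begin{itemize}
\item[(a)] The curve $\gamma^\delta$ converges in law. To sample the limit, let $a$ be the prime end through which the diffusion \eqref{diffusion} from $o$ leaves $\Omega$, and then draw SLE$_2^\alpha$ in $\Omega$ from $a$ to $o$.
\item[(b)] Let $a_\delta$ be prime ends of $\Omega_\delta$ through which the walk exits with positive probability, and suppose $\psi_\delta^{-1}(a_\delta)\to e^{i\theta}$. Conditionally on exiting through $a_\delta$, the curve $\psi_\delta^{-1}(\gamma^\delta)$ converges in law to SLE$_2^{\psi^*\alpha}$ from $e^{i\theta}$.
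\end{itemize}
\end{thm}

Part (b) is stated in the disc because the limiting prime end need not be accessible. It gives convergence of $\gamma^\delta$ itself if, for instance, $\psi_\delta\to\psi$ uniformly on $\overline\D$. Under \eqref{old} the limit is necessarily the massive SLE$_2$ of \cite{BHS}.

The graphs may be drawn with curved edges, so the second-order part of the generator can also be arbitrary.

\begin{cor}\label{C:elliptic}
Suppose (H2) holds instead for the diffusion with generator $\frac12\sum a_{jk}\partial_j\partial_k+\la b,\nabla\ra$. Here $b$ is bounded and Borel, and $(a_{jk})$ is uniformly elliptic with H\"older continuous first derivatives near $\overline V$. Then $\gamma^\delta$ converges in law. In isothermal coordinates the limit is that of Theorem \ref{T:main}(a), for a bounded drift.
\end{cor}

\begin{cor}\label{C:dimers}
Consider the dimer model with any weights \eqref{weights}, on Temperleyan domains of the square or hexagonal lattice that converge to $\Omega$ in the above sense.
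\begin{itemize}
\item[(a)] The Temperleyan tree converges in Schramm's topology. The limit is generated by Wilson's algorithm with the branches of Theorem \ref{T:main}(a). The centred height function, integrated against test functions, converges in law. Both limits depend only on $(\Omega,\alpha)$.
\item[(b)] Let $\Psi:\Omega\to\tilde\Omega$ be any conformal map and $\tilde\alpha=(\Psi^{-1})^*\alpha$. Then $\Psi$ maps SLE$_2^\alpha$ to SLE$_2^{\tilde\alpha}$. If $\tilde\Omega$ and $\tilde\alpha$ are bounded, it maps the branches of the tree for $(\Omega,\alpha)$ jointly to those for $(\tilde\Omega,\tilde\alpha)$.
\end{itemize}
\end{cor}

As in \cite{BHS}, the step from the tree to the height function uses a criterion of Berestycki, Laslier and Ray. It is recalled in Section \ref{s:cor}.

\subsection{Comments and open problems}

\begin{enumerate}
\item Besides \eqref{old}, we remove the condition $c_0+c_2=c_1+c_3$ imposed in \cite{BHS} on the square lattice. In Corollary \ref{C:dimers}(b), $\Psi$ need not extend beyond $\Omega$.
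\item The overall scheme is that of \cite{MS,CW,BHS}: prove absolute continuity with respect to SLE$_2$, then read off the drift from the Poisson kernel martingale of \cite{LSW} using Hadamard's formula. Two steps need new arguments. First, (H2) provides no reference walk, and we construct one in Section \ref{s:girsanov}. Second, the unnormalised kernel cannot be expected to be a semimartingale, since for $\alpha=\nabla\varphi$ it contains the factor $e^{\varphi(\gamma_t)}$. We therefore cut the drift off near the curve, and only pass to the limit in ratios.
\item The similarity principle is due to Bers and Vekua \cite{Vek}; see \cite{BBC} for $L^2$ coefficients. Park \cite{Park} used it for the massive FK-Ising model. The planarity arguments of Section \ref{s:discrete} follow ideas of \cite{YY}.
\item We do not identify the law of the limiting height field. It would be interesting to extend the sine-Gordon description of \cite{BMR} to all $\alpha$.
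\end{enumerate}

\subsection{Notation}

We write $L_\beta=\frac12\Delta+\la\beta,\nabla\ra$, and $\partial,\dbar$ for the Wirtinger derivatives. Solutions of elliptic equations belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$. We use their standard theory \cite[Chapter 9]{GT}: the Dirichlet problem, the maximum principle, Harnack's inequality and interior gradient estimates. By Girsanov's theorem, the diffusion \eqref{diffusion} stopped on leaving a subdomain of $V$ has a law equivalent to that of stopped Brownian motion.

Radial SLE$_2$ is a simple curve which almost surely misses any given point of $\D\setminus\{0\}$ \cite{RS}. For any Loewner chain, the diameter of the hull at time $t$ is comparable to
\begin{equation}\label{hull}
\sqrt t+\max_{s\le t}|\xi_s-\xi_0|
\end{equation}
as long as either quantity is small \cite[Lemma 2.1]{LSW}.

\paragraph{Organisation of the paper.} Section \ref{s:girsanov} contains the discrete Girsanov transform. Section \ref{s:kernel} studies the Poisson kernel of $L_\beta$, and Section \ref{s:SLE} constructs and characterises SLE$_2^\beta$. Section \ref{s:discrete} proves convergence of discrete Poisson kernels. Theorem \ref{T:main} is proved in Section \ref{s:proof} and the corollaries in Section \ref{s:cor}. Two estimates are deferred to the appendices.

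\section{Girsanov transform on general planar graphs}\label{s:girsanov}

Recall that laws $\P_\delta$ are \textbf{contiguous} to laws $\tilde\P_\delta$ if $\tilde\P_\delta(E_\delta)\to0$ implies $\P_\delta(E_\delta)\to0$.

\begin{prop}\label{P:tilt}
There are transition probabilities $\tilde p_\delta$ on $\cG_\delta$ which satisfy (H2) with drift $\alpha\1_{V\setminus V_0}$ and have the following property. If $x_\delta\to x\in V$, the law of the stopped $p_\delta$-walk from $x_\delta$ is contiguous to that of the stopped $\tilde p_\delta$-walk.
\end{prop}

The position of the walk need not be close to a martingale step by step, so we work in harmonic coordinates. The next lemma is a classical construction of Bers and Vekua. We extend $\alpha$ by zero outside $V$.

\begin{lem}
There is a $C^1$ map $U:\C\to\R^2$ whose components solve $L_\alpha u=0$ and whose differential $DU$ is everywhere invertible.
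\end{lem}

\begin{proof}
For real $u$, the equation $L_\alpha u=0$ reads $\dbar w=-\Re(\alpha w)$ with $w=\partial u$. The real-linear operator $Kw=-\frac1{\pi z}*\Re(\alpha w)$ is compact on $C_b(\C)$. Suppose $w=c+Kw$ with $c\in\C$. Then $\dbar w=\mu w$ with $|\mu|\le|\alpha|$. If $s=\frac1{\pi z}*\mu$, the function $e^{-s}w$ is entire and tends to $c$ at infinity, so $w=ce^s$.

Hence $\mathrm{Id}-K$ is injective, and therefore invertible. The solution $w_c$ is real-linear in $c$ and has no zero when $c\ne0$. Since $\dbar w_c$ is real, $w_c=\partial u_c$ for a real function $u_c$. Take $U=(u_1,u_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:tilt}]
Let $\sigma$ be the exit time of $V$ and put $U^\delta(x)=\E_x[U(X_\sigma)]$ for the walk. By (H2), $U^\delta\to U$ locally uniformly in $V$. For a continuous $b:V\to\R^2$ with compact support, set
\[
\tilde p_\delta(x,y)=p_\delta(x,y)\big(1+\la b(x),U^\delta(y)-U^\delta(x)\ra\big).
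\]
For small $\delta$ these are transition probabilities with the same support as $p_\delta$, because $U^\delta$ is harmonic and has small increments near the support of $b$. The density of the new stopped walk is $\cE^\delta=\prod_k(1+\Delta N_k)$, where
\[
\Delta N_k=\la b(X_k),U^\delta(X_{k+1})-U^\delta(X_k)\ra .
\]
We claim that if the starting points converge in $V$, then
\begin{equation}\label{joint}
(X^\delta,\cE^\delta)\to(X,\cE^b)\quad\text{in law},
\end{equation}
where $\cE^b$ is the terminal value of the stochastic exponential of $\int\la b(X),dU(X)\ra$.

The martingale $U^\delta(X_k)$ is bounded, so its quadratic variation has bounded mean. As $\max|\Delta N_k|\to0$, we get $\log\cE^\delta=N-\frac12[N]+o(1)$ in $L^1$, where all processes are evaluated at $\sigma$. Fix a small $\eps$. Let $\tau_0=0$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which the walk is at distance at least $\eps$ from $X_{\tau_j}$. Define $N^\eps$ like $N$, with $b(X_k)$ replaced by $b(X_{\tau_j})$ for $\tau_j\le k<\tau_{j+1}$. Then $\E[N-N^\eps]$ is at most a constant times the squared modulus of continuity of $b$ at $\eps$.

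Let $d_j$ be the increment of $N^\eps$ between $\tau_j$ and $\tau_{j+1}$. Then $\sum d_j^2-[N^\eps]$ is a stochastic integral against $N^\eps$, with integrand bounded by $C\eps+o(1)$. So $\log\cE^\delta-\sum_j(d_j-\frac12d_j^2)$ tends to $0$ in $L^1$ as $\delta\to0$ and then $\eps\to0$. The same computation applies to the diffusion. For fixed $\eps$ the points $X_{\tau_j}$ converge jointly with the curve, since Brownian motion crosses a circle as soon as it hits it. This proves \eqref{joint}. It holds along all sequences of starting points, so it is uniform on compact subsets of $V$.

Now let $b=-(DU)^{-\mathsf T}\alpha\1_{V_0}$. Since $dU(X)=DU\,dB$, weighting by $\cE^b$ removes the drift on $V_0$. Choose uniformly bounded continuous $b_j\to b$ almost everywhere, supported in a fixed compact subset of $V$. Krylov's estimate gives $\sup_x\E_x\int_0^\sigma|b_j-b|^2(X_s)\,ds\to0$. So $\cE^{b_j}\to\cE^b$ in probability, uniformly in $x$. Define $\tilde p_\delta$ using $b_{j(\delta)}$, where $j(\delta)\to\infty$ slowly enough that \eqref{joint} holds with limit $(X,\cE^b)$. Since $\E\,\cE^\delta=\E\,\cE^b=1$, the densities are uniformly integrable, which gives (H2) for $\tilde p_\delta$. Since $\cE^b>0$, we get contiguity.
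\end{proof}

\section{Poisson kernel for Brownian motion with drift}\label{s:kernel}

Fix $A$ and $\varrho\in[\frac12,1)$, and put $\varrho'=(1+\varrho)/2$ and $\eta=1/30$. Constants in this section depend only on $A$ and $\varrho$. Let $\|u\|$ be the $C^1$ norm of $u$ on $\varrho\overline\D$.

\subsection{Similarity principle}

For $\beta\in\cB_A$ let $J(z)=\int_\D|\beta(y)|\,|z-y|^{-1}dy$, and write $I=I(\beta)$.

\begin{lem}\label{L:J}
We have $e^{J(z)}\le CY(z)^{-\eta}$ for $z\in\D$, and $e^{J(1)}\le C(1+I)^{1/2}$.
\end{lem}

\begin{proof}
Use $|\beta|\le A/Y$ on $\{|y-z|\le Y(z)/4\}$ and Cauchy--Schwarz elsewhere. This gives $J(z)\le C+C\sqrt{\log(8/Y(z))}$. For $J(1)$, the region $r\le1/(1+I)$ contributes at most $1$. By Cauchy--Schwarz the rest contributes at most $C\sqrt{\log(2+2I)}$.
\end{proof}

For bounded $\mu$ with compact support in $\D$, define
\[
\cC\mu(z)=\frac1\pi\int_\D\Big(\frac{\mu(y)}{z-y}+\frac{z\,\overline{\mu(y)}}{1-z\bar y}\Big)dy .
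\]
This function is continuous on $\overline\D$, holomorphic near $\partial\D$ and real on $\partial\D$, and $\dbar\cC\mu=\mu$. Since $|1-z\bar y|\ge|z-y|$,
\begin{equation}\label{cauchy}
|\cC\mu(z)|\le\int\frac{|\mu(y)|}{|z-y|}\,dy,\qquad|(\cC\mu)'(1)|\le I(\mu).
\end{equation}

Until Section \ref{s:extension}, $\beta\in\cB_A$ has compact support. Then \eqref{resolvent} says that $L_\beta P^\beta=L_\beta Q^\beta=0$, and that $P^\beta-P$ and $Q^\beta-Q$ vanish continuously on $\partial\D$. These Dirichlet problems have unique solutions. The two differences are harmonic near $\partial\D$, so they extend across it by reflection.

Let $P^\beta(\cdot\,;\theta)$ be the analogous solution with $P(e^{-i\theta}\cdot)$ in place of $P$. Integrating it against boundary data solves the Dirichlet problem for $L_\beta$. Hence $P^\beta(x;\theta)\,d\theta/2\pi$ is the exit law of the diffusion from $x$. In particular $P^\beta>0$, by Harnack's inequality. Define
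\[
M^\beta=\frac{P^\beta}{P^\beta(0)},\qquad m^\beta=\frac{Q^\beta-\lambda(\beta)P^\beta}{P^\beta(0)} .
\]

For a real function $u$ put $v_u=(1-z)^2\partial u$. With $H(z)=\frac{1+z}{1-z}$ we have $v_P=1$ and $v_Q=-iH$. Suppose that $u$ vanishes on $\partial\D\setminus\{1\}$ and is smooth up to it. Then $z\partial u$ is real there, and so is $v_u$. Integrating $\nabla u$ along radii in the left half-disc gives
\begin{equation}\label{uv}
\|u\|\le C\Big(\int_\D|v_u|+\sup_{\varrho\D}|v_u|\Big).
\end{equation}
If $L_\beta u=f$, then
\begin{equation}\label{vekua}
\dbar v_u=\mu v_u+F,\qquad F=\tfrac12(1-z)^2f,\qquad\mu=-\frac{\Re(\beta\,\partial u)}{\partial u},
\end{equation}
with $\mu=0$ where $\partial u=0$. Put $s=\cC\mu$. This function depends on $u$, but we always have $|\mu|\le|\beta|$. So $|s|\le J$ and $|s'(1)|\le I$. Moreover $\dbar(e^{-s}v_u)=e^{-s}F$.

\begin{lem}\label{L:bounds}
We have
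\begin{gather}
|v_{M^\beta}|\le CY^{-\eta},\qquad|v_{P^\beta}|+r|v_{Q^\beta}|\le C(1+I)^2Y^{-\eta},\qquad P^\beta(0)\ge\frac c{1+I},\label{b1}\\
|\lambda(\beta)|+\|m^\beta\|\le C(1+I),\qquad|\nabla m^\beta(0)|\ge\frac c{1+I}.\label{b2}
\end{gather}
\end{lem}

\begin{proof}
For $u=P^\beta$, the function $e^{-s}v_u$ is holomorphic, continuous on $\overline\D$ and real on $\partial\D$. So it is constant. As $v_u(1)=1$,
\begin{equation}\label{vP}
v_{P^\beta}=e^{s-s(1)} .
\end{equation}
By \eqref{uv} and Lemma \ref{L:J}, $P^\beta(0)\le Ce^{J(1)}$. Harnack's inequality and the gradient estimate give $\|M^\beta\|\le C$. In particular $|v_{M^\beta}(0)|\le C$, so that $e^{-s(1)}/P^\beta(0)\le C$. This yields $|v_{M^\beta}|\le CY^{-\eta}$ and $P^\beta(0)\ge ce^{-J(1)}$.

Next take $u=Q^\beta-\kappa P^\beta$ with $\kappa\in\R$. Near $1$ we have
\[
v_u=-iH-\kappa+O(r^2),\qquad e^{s(1)-s}=1+s'(1)(1-z)+O(r^2).
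\]
So $e^{s(1)-s}v_u+iH$ is holomorphic, continuous on $\overline\D$ and real on $\partial\D$. It equals its value at $1$, that is,
\begin{equation}\label{vQ}
v_u=e^{s-s(1)}\big(-iH-\kappa-2is'(1)\big).
\end{equation}
Here $is'(1)$ is real. By \eqref{vP} we can choose $\kappa=\kappa_0$ so that $v_u(-1)=0$. Call this function $u_0$. Since $H(-1)=0$, we get $|\kappa_0|\le2I$ and $|v_{u_0}|\le Ce^{J(1)}Y^{-\eta}/r$. This gives the bound on $v_{Q^\beta}$, and also $\|u_0\|\le Ce^{J(1)}$. Now
\[
\lambda(\beta)=\kappa_0+\frac{u_0(0)}{P^\beta(0)},\qquad m^\beta=\frac{u_0-u_0(0)M^\beta}{P^\beta(0)},
\]
and $e^{2J(1)}\le C(1+I)$. This proves the first half of \eqref{b2}. For the second half, take $\kappa=\lambda(\beta)$ and $z=0$ in \eqref{vQ}. The bracket has imaginary part $-1$, so $|\nabla m^\beta(0)|\ge ce^{-2J(1)}$.
\end{proof}

\subsection{Dependence on the drift}

\begin{lem}\label{L:stab}
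Let $\beta,\beta'\in\cB_A$ have compact support, and put $d=\|\beta-\beta'\|_{L^3(\varrho'\D)}$. Then
\begin{align}
\|M^\beta-M^{\beta'}\|&\le C\Big(\int_\D|\beta-\beta'|\,Y^{-1/10}+d\Big),\label{stabM}\\
\|P^\beta-P^{\beta'}\|+\|Q^\beta-Q^{\beta'}\|&\le C(1+I(\beta'))^2\big(I^*(\beta-\beta')+d\big).\label{stabQ}
\end{align}
\end{lem}

\begin{proof}
Let $u$ vanish on $\partial\D\setminus\{1\}$ and solve $L_\beta u=f$, with $f$ bounded and compactly supported. Suppose that $v_u$ is continuous on $\overline\D$ and vanishes at some $\zeta\in\partial\D$. Then $e^{-s}v_u-\cC(e^{-s}F)$ is a real constant. By \eqref{cauchy} and Lemma \ref{L:J},
\[
|v_u(z)|\le CY(z)^{-\eta}\int_\D\Big(\frac1{|z-y|}+\frac1{|\zeta-y|}\Big)Y(y)^{-\eta}|F(y)|\,dy .
\]
The integral $\int Y(z)^{-\eta}|z-y|^{-1}dz$ is bounded in $y$, by H\"older's inequality. Thus \eqref{uv} gives
\begin{equation}\label{inhom}
\|u\|\le C\Big(\int_\D\frac{Y(y)^{-\eta}|F(y)|}{|\zeta-y|}\,dy+\|F\|_{L^3(\varrho'\D)}\Big).
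\end{equation}

For $u=Q^\beta-Q^{\beta'}$ we have $v_u(1)=0$ and $|F|\le|\beta-\beta'|\,|v_{Q^{\beta'}}|$. The same holds with $P$ in place of $Q$. So \eqref{inhom} with $\zeta=1$, together with \eqref{b1}, proves \eqref{stabQ}.

For $u=M^\beta-M^{\beta'}$ we have $|F|\le C|\beta-\beta'|Y^{-\eta}$. The mean of $|\zeta-y|^{-1}$ over $\zeta\in\partial\D$ is at most $C\log(2/Y(y))\le CY(y)^{-\eta}$. Hence there is a $\zeta$ for which the integral in \eqref{inhom} is at most $C\int|\beta-\beta'|Y^{-3\eta}$. By \eqref{vP} we can subtract a real multiple of $M^\beta$ from $u$ to obtain $\tilde u$ with $v_{\tilde u}(\zeta)=0$. Then \eqref{inhom} applies to $\tilde u$. Since $u(0)=0$, we have $u=\tilde u-\tilde u(0)M^\beta$, and \eqref{stabM} follows.
\end{proof}

\subsection{Drifts without compact support}\label{s:extension}

For any $\beta\in\cB_A$, define $M^\beta$ as the limit of the kernels of the truncations $\beta\1_{|z|<1-1/j}$. The limit exists by \eqref{stabM}. If $I^*(\beta)<\infty$, define $P^\beta$, $Q^\beta$, $\lambda(\beta)$ and $m^\beta$ in the same way, using \eqref{stabQ}. Lemmas \ref{L:bounds} and \ref{L:stab} pass to the limit. So does \eqref{resolvent}, by \eqref{b1} and dominated convergence. Since $Y^{-1/10}\in L^2(\D)$, \eqref{stabM} shows that
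\begin{equation}\label{contM}
\beta^n\to\beta\text{ in }L^1_{\rm loc}(\D)\text{ within }\cB_A\quad\Longrightarrow\quad M^{\beta^n}\to M^\beta\text{ locally uniformly}.
\end{equation}

\begin{lem}\label{L:martin}
Let $\beta\in\cB_A$. Let $u\ge0$ be continuous on $\overline\D\setminus\{1\}$, with $u=0$ on $\partial\D\setminus\{1\}$ and $u(0)=1$. Suppose that $u$ has the mean value property for the diffusion with drift $\beta$ in each disc $\ell\D$, $\ell<1$. Then $u=M^\beta$.
\end{lem}

\begin{proof}
Let $\omega_\ell(x,d\theta)$ be the exit law from $\ell\D$, and let $\beta^{\ell,\theta}\in\cB_A$ be the pullback of $\beta$ by $w\mapsto\ell e^{i\theta}w$. Then
\[
\omega_\ell(x,d\theta)=M^{\beta^{\ell,\theta}}(e^{-i\theta}x/\ell)\,\omega_\ell(0,d\theta).
\]
Indeed, this is the Poisson formula if $\beta$ vanishes near $\ell\partial\D$. In general $\beta$ is bounded on $\ell\D$ and we truncate it. The exit laws converge in total variation by Girsanov's theorem, and the kernels converge by \eqref{stabM}.

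Thus $u(x)$ is the average of $M^{\beta^{\ell,\theta}}(e^{-i\theta}x/\ell)$ under the probability measure $u(\ell e^{i\theta})\,\omega_\ell(0,d\theta)$. As $\ell\to1$ this measure concentrates at $\theta=0$. The kernels are locally uniformly bounded, so \eqref{contM} concludes the proof.
\end{proof}

\section{Construction and characterisation of \texorpdfstring{SLE$_2$}{SLE2} with drift}\label{s:SLE}

Let $\P$ be the law of $\xi=\theta+\sqrt2B$, with filtration $(\cF_t)$. Write $P_t=P\circ w_t$ and $Y_t=Y\circ w_t$, and let $G_t$ be the Green function of $f_t(\D)$. Differentiating explicit formulas with Loewner's equation gives
\begin{equation}\label{loewner}
\partial_tY_t=-2|w_t|^2P_t,\qquad\partial_tG_t(x,y)=-\tfrac1\pi P_t(x)P_t(y),\qquad(\partial_t+\partial_\vartheta^2)P(e^{-i\vartheta}g_t)\big|_{\vartheta=\xi_t}=0 .
\end{equation}
The second identity is Hadamard's formula. The third shows that $P_t(z)$ is a local martingale under $\P$.

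\subsection{Proof of Theorem \ref{T:SLE}}

The following estimate is proved in Appendix \ref{A:SLE}.

\begin{lem}\label{L:key}
There is an absolute constant $C$ such that for every $\beta\in L^2(\D)$,
\[
\E\int_0^1\big(I(\beta_t)^2+t^{1/8}I^*(\beta_t)^2\big)\,dt\le C\|\beta\|_{L^2}^2 .
\]
\end{lem}

Since $\|\beta_t\|_{L^2}\le\|\beta\|_{L^2}$, the conformal Markov property lets us apply the lemma again after any stopping time. In particular, almost surely,
\begin{equation}\label{finite}
\int_0^T\big(I(\beta_t)^2+I^*(\beta_t)\big)\,dt<\infty\qquad\text{for all }T .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:SLE}]
By \eqref{b2} and Lemma \ref{L:key}, $\E[\int_\tau^T\lambda_t^2\,dt\mid\cF_\tau]\le C(A,T)$ for all stopping times $\tau\le T$. So $\int\lambda\,d\xi$ is a continuous BMO martingale on $[0,T]$. The stochastic exponential of such a martingale is a true martingale \cite[Theorem 2.3]{Kaz}. Girsanov's theorem gives \eqref{SDE}. Conversely, any solution with $\int_0^T\lambda_t^2\,dt<\infty$ almost surely has density $\cE_T$ with respect to $\P$ on $\cF_T$ \cite[Theorem 7.7]{LS}.
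\end{proof}

\begin{lem}\label{L:cont}
If $\beta^n\to\beta$ in $L^2$ within $\cB_A$, then SLE$_2^{\beta^n}$ converges to SLE$_2^\beta$ in total variation on each $\cF_T$.
\end{lem}

\begin{proof}
Apply Lemma \ref{L:key} to $\beta^n-\beta$, and work with the measure $dt\otimes\P$ on $[0,T]$. Then $I^*(\beta^n_t-\beta_t)\to0$ in measure, so $\lambda(\beta^n_t)\to\lambda(\beta_t)$ in measure by \eqref{stabQ}. Also $I(\beta_t^n)\to I(\beta_t)$ in $L^2$. By \eqref{b2}, the convergence of $\lambda$ therefore holds in $L^2$. So the densities converge in probability, and hence in $L^1$.
\end{proof}

\subsection{The martingale observable}

Fix $T$ and $x$ with $|x|\le e^{-T}/16$. By Koebe's theorem $|w_t(x)|\le\frac12$ for $t\le T$. Define
\[
M_t(x)=M^{\beta_t}(w_t(x)),\qquad m_t(x)=m^{\beta_t}(w_t(x)).
\]
The first process is bounded, and it is continuous by \eqref{contM}.

\begin{prop}\label{P:ito}
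Under $\P$ we have $dM_t(x)=m_t(x)\,(d\xi_t-2\lambda_t\,dt)$ on $[0,T]$.
\end{prop}

\begin{proof}
Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $\beta^\eps_t=\beta_t\,\chi(Y/\eps)$, and define $M^\eps_t$, $m^\eps_t$, $\lambda^\eps_t$ using $\beta_t^\eps$ in place of $\beta_t$. In the original coordinates this field is $b_t=\beta\,\chi(Y_t/\eps)$.

Fix $t_0$ and let $K=\{Y_{t_0}\ge\eps\}$. By \eqref{loewner}, $Y_t^2$ decreases at rate at most $16$. So for $t_0\le t\le t_0+\eps^2/32$, the set $K$ contains the support of $b_t$ and is compact in $f_t(\D)$. On $C^1(K)$ consider the compact operators
\[
\fG_tu=\int G_t(\cdot,y)\la b_t,\nabla u\ra(y)\,dy .
\]
They are continuously differentiable in $t$, and $\mathrm{Id}+(-\fG_t)$ is invertible by the maximum principle. The random field
\[
N(t,\vartheta)=(\mathrm{Id}-\fG_t)^{-1}P(e^{-i\vartheta}g_t)
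\]
is adapted, $C^1$ in $t$ and smooth in $\vartheta$. At $\vartheta=\xi_t$ we have $N=P^{\beta_t^\eps}\circ w_t$ and $\partial_\vartheta N=Q^{\beta^\eps_t}\circ w_t$. At the same point, \eqref{loewner} gives
\[
(\partial_t+\partial_\vartheta^2)N=(\mathrm{Id}-\fG_t)^{-1}(\partial_t\fG_t)N=c_tN+\dot N .
\]
The term $c_tN$, with $c_t$ a scalar, comes from $\partial_tG_t$, whose range is spanned by $P_t$. The term $\dot N$ comes from $\partial_tb_t$. It is the derivative of $P^{\beta_t^\eps}\circ w_t$ when the field is varied in the direction $\dot\beta=f_t^*(\partial_tb_t)$.

Apply It\^o's formula to the ratio $M^\eps_t(x)=N(x)/N(0)$, using $d\la\xi\ra_t=2\,dt$. The scalar $c_t$ cancels, and we obtain
\begin{equation}\label{itoeps}
dM^\eps_t(x)=m_t^\eps(x)\,(d\xi_t-2\lambda_t^\eps\,dt)+R^\eps_t\,dt .
\end{equation}
Here $R^\eps_t$ is the derivative of $M^{\beta^\eps_t}(w_t(x))$ in the direction $\dot\beta$. By \eqref{loewner}, $|\dot\beta|\le C|\beta_t|r^{-2}\1_{Y\le2\eps}$. So for small $\eps$, \eqref{stabM} gives
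\[
|R_t^\eps|\le C\int_{Y\le2\eps}|\beta_t|\,r^{-2}Y^{-1/10}.
\]
By \eqref{finite}, $\int_0^T|R^\eps_t|\,dt\to0$. By Lemma \ref{L:stab}, $M^\eps_t\to M_t$ for all $t$, while $m^\eps_t\to m_t$ and $\lambda_t^\eps\to\lambda_t$ for almost every $t$. Finally $|m_t^\eps(x)|+|\lambda_t^\eps|\le C(1+I(\beta_t))$, which is square integrable. Dominated convergence for stochastic integrals lets us pass to the limit in \eqref{itoeps}.
\end{proof}

\begin{prop}\label{P:char}
Let $\Q\ll\P$. Suppose that $(M_t(x))_{t\le T}$ is a $\Q$-martingale for every integer $T$ and every rational $x$ with $|x|\le e^{-T}/16$. Then $\Q$ is the law of SLE$_2^\beta$.
\end{prop}

\begin{proof}
By Girsanov's theorem, under $\Q$ we have $d\xi_t=\sqrt2\,dB_t+\nu_t\,dt$ for some process $\nu$. Proposition \ref{P:ito} and \eqref{finite} hold under $\Q$. So for almost every $t\le T$ we have $m_t(x)(\nu_t-2\lambda_t)=0$ for all these $x$. By \eqref{b2}, $m_t$ has nonzero gradient at $0$. Hence $\nu_t=2\lambda_t$, and the uniqueness in Theorem \ref{T:SLE} applies.
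\end{proof}

\section{Convergence of discrete Poisson kernels}\label{s:discrete}

In this section $\delta_n\to0$, the domains $D_n\subset V_0$ are simply connected, and $\psi_n:\D\to D_n$ are conformal maps such that $\psi_n(0)$ is a vertex of $\cG_{\delta_n}$. We assume that $\psi_n$ converges locally uniformly to a conformal map $\psi$, and we put $\beta=\psi^*\alpha$. All pullbacks of $\alpha$ lie in one class $\cB_A$.

Any sequence of such domains with $\dist(\psi_n(0),\partial D_n)$ bounded below has a convergent subsequence. So the estimates below are uniform over such domains. We transport the graph and the walk to $\D$ by $\psi_n^{-1}$, and stop the walk on $\partial\D$. The next lemma is proved in Appendix \ref{A:discrete}.

\begin{lem}\label{L:disc}
\begin{itemize}
\item[(i)] The largest diameter of a transported edge tends to $0$.
\item[(ii)] For $\eps>0$ there is $\eps'>0$ such that the following holds for large $n$. From any vertex $y$ with $|y|>1-\eps'$, the walk reaches $\partial\D$ before leaving $B(y,\eps)$ with probability at least $1-\eps$.
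\item[(iii)] If the starting points converge in $\D$, the walk converges in law to the diffusion with drift $\beta$ stopped on $\partial\D$.
\end{itemize}
\end{lem}

We call $h_n$ \textbf{harmonic} if $h_n(y)=\E_y[h_n(X_\sigma)]$ for some boundary values $h_n\ge0$ on $\partial\D$, where $\sigma$ is the exit time.

If $h_n(y)>0$, there is a path from $y$ to $\partial\D$, made of possible steps, along which $h_n\ge h_n(y)$. To see this, consider the finite set of vertices reachable from $y$ by such paths. If the boundary were not reachable, the walk started at a maximiser of $h_n$ in this set would only visit maximisers, and would never exit. By planarity, a walk that meets the path inside $\D$ visits one of its vertices. Optional stopping then gives
\begin{equation}\label{path}
h_n(x)\ge h_n(y)\,\P_x(\text{the walk meets the path}).
\end{equation}

If $x$ and $y$ are close points of a compact subset of $\D$, the probability in \eqref{path} is close to $1$, by Lemma \ref{L:loop}. By chaining we obtain a \textbf{Harnack inequality}: on each compact set, $h_n\le Ch_n(0)$ and $h_n(0)\le Ch_n$ for large $n$, with $C$ independent of $h_n$. We also see that functions with $h_n(0)=1$ are asymptotically equicontinuous on compact sets.

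\begin{prop}\label{P:poisson}
Let $h_n$ be harmonic with $h_n(0)=1$, and with boundary values supported in $B(1,\ell_n)$, where $\ell_n\to0$. Then for every $\ell>0$, we have $h_n-M^\beta\to0$ uniformly on the vertices outside $B(1,\ell)$.
\end{prop}

\begin{proof}
We first show that $h_n\le C(\ell)$ outside $B(1,\ell)$, for small $\ell$. By the Harnack inequality it suffices to consider $y$ with $|y|>1-\ell/4$. Let $c_+$ and $c_-$ be the two curves which follow the segment $[0,1-\ell/2]$, and then the circle $|w-1|=\ell/2$ in either direction until $\partial\D$.

By Lemma \ref{L:disc}(iii), two independent walks from $0$ are within distance $\ell/8$ of $c_+$ and $c_-$ respectively with probability at least $c(\ell)>0$. On this event their union separates $y$ from $B(1,\ell/4)$. The path in \eqref{path} starts at $y$ and must end in $B(1,\ell_n)$, so it meets one of the two walks. Hence $1=h_n(0)\ge\frac12c(\ell)h_n(y)$.

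By this bound and Lemma \ref{L:disc}(ii), $h_n(y)$ is uniformly small when $y$ is near $\partial\D$ and outside $B(1,2\ell)$. So along subsequences $h_n$ converges uniformly away from $1$, to a continuous function $u$ which vanishes on $\partial\D\setminus\{1\}$. By Lemma \ref{L:disc}(iii), $u$ has the mean value property. Lemma \ref{L:martin} gives $u=M^\beta$.
\end{proof}

The \textbf{$h_n$-walk} is the Doob transform by $h_n$ of the walk from $0$. Up to a stopping time $\tau$ its density is $h_n(X_\tau)$.

\begin{lem}\label{L:hwalk}
Let $h_n$ be harmonic with $h_n(0)=1$, and let $\eps>0$.
\begin{itemize}
\item[(i)] There is $\eps'>0$, independent of $(h_n)$, such that for large $n$ the $h_n$-walk visits $B(0,\eps')$ after leaving $B(0,\eps)$ with probability at most $\eps$.
\item[(ii)] Let $h_n$ be as in Proposition \ref{P:poisson} and let $\ell'>0$. There are $\ell\in(0,\ell')$ and $\varrho<1$ such that, for large $n$, the following has probability at least $1-\eps$. The $h_n$-walk stays in $\varrho\D$ until it first enters $B(1,\ell)$, and stays in $B(1,\ell')$ afterwards.
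\end{itemize}
\end{lem}

\begin{proof}
For (i), the Harnack inequality bounds the probability by a constant times the same probability for the unconditioned walk. This is small, because the diffusion does not return to $0$.

For (ii), the probability of entering $B(1,\ell)$ and then leaving $B(1,\ell')$ is at most $C(\ell')$ times the probability that the unconditioned walk enters $B(1,\ell)$. This is small for small $\ell$, because the limiting exit law has no atoms. With $\ell$ now fixed, the probability of visiting $\{|w|\ge\varrho\}\setminus B(1,\ell)$ is at most the supremum of $h_n$ on that set. This is small when $\varrho$ is close to $1$.
\end{proof}

\section{Scaling limit of the LERW: proof of Theorem \ref{T:main}}\label{s:proof}

Let $\hat\gamma^\delta=\psi_\delta^{-1}(\gamma^\delta)$, parametrised by capacity on $[0,\infty]$, and let $\xi^\delta$ be its driving function. Put $\beta=\psi^*\alpha$. We first treat zero drift, then deduce the general case by contiguity, and finally condition on the exit point.

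\subsection{Discrete martingales}

Let $D_k$ be $\Omega_\delta$ minus the first $k\ge1$ steps of $\gamma^\delta$, and let $b_k$ be the tip. Let $Z_{D_k}(x,b_k)$ be the probability that the walk from $x$ leaves $D_k$ at $b_k$. For any Markov chain, the probability that the loop-erasure equals a given path is the product of its transition probabilities times the determinant of the Green function restricted to its interior vertices \cite[Chapter 9]{LL}. Factorising this determinant gives two classical facts (cf.\ \cite[Section 3]{LSW}):
\begin{itemize}
\item Given the first $k$ steps, the rest of $\gamma^\delta$ is the reversed loop-erasure of the walk in $D_k$ conditioned to exit at $b_k$.
\item The ratio $Z_{D_k}(x,b_k)/Z_{D_k}(o_\delta,b_k)$ is the likelihood ratio of the first $k$ steps between the starting points $x$ and $o_\delta$.
\end{itemize}

Let $k(t)$ be the first $k$ at which the capacity exceeds $t$. For $|x|\le e^{-T}/16$, let $\tilde M^\delta_t(x)$ be the above ratio at time $k(t)$, evaluated at the vertex nearest to $\psi_\delta(x)$. Up to time $k(T)$ the two laws are equivalent, by the Harnack inequality. So $(\tilde M_t^\delta(x))_{t\le T}$ is a martingale.

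Let $M_t^\delta(x)$ be the observable of Section \ref{s:SLE} for the driving function $\xi^\delta$ and the field $\psi_\delta^*\alpha$. Then
\begin{equation}\label{approx}
\sup|\tilde M^\delta_t(x)-M_t^\delta(x)|\to0,
\end{equation}
where the supremum is over $t\le T$, $|x|\le e^{-T}/16$ and all possible curves. Indeed, along any sequence of choices we can extract a subsequence along which the uniformising maps of the slit domains converge. By Lemma \ref{L:disc}(i) and \eqref{hull}, the limit is the same at time $t$ and at step $k(t)$. The pullbacks of $\alpha$ then converge in $L^1_{\rm loc}$. By Proposition \ref{P:poisson} and \eqref{contM}, both terms have the same limit.

\subsection{The case of zero drift}

The following is the theorem of \cite{YY}. We include a proof, because our graphs are not rescalings of a single graph.

\begin{prop}\label{P:zero}
If $\alpha=0$ on $V_0$, then $(\xi^\delta,\hat\gamma^\delta)$ converges in law to radial SLE$_2$ from a uniform boundary point. The topologies are locally uniform convergence for $\xi^\delta$ and uniform convergence for $\hat\gamma^\delta$.
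\end{prop}

\begin{proof}
\emph{The driving function.} Here $M_t(x)=P(w_t(x))=1+2\Re(\sA_tx+\sB_tx^2+\dots)$, where
\[
\sA_t=e^{t-i\xi_t},\qquad\sB_t=\sA_t^2+2\sA_t\int_0^t\sA_s\,ds .
\]
Take Fourier coefficients on a small circle in \eqref{approx}. This shows that $\sA^\delta$ and $\sB^\delta$ are uniformly within $o(1)$ of bounded martingales on $[0,T]$. Since $|\sA^\delta_t|=e^t$, for stopping times $\tau\le\tau'\le(\tau+h)\wedge T$ we get
\[
\E|\sA^\delta_{\tau'}-\sA^\delta_\tau|^2=\E\big(e^{2\tau'}-e^{2\tau}\big)+o(1)\le Ch+o(1).
\]
By Aldous's criterion $\sA^\delta$ is tight, and hence so is $\xi^\delta$ (with $\xi_0^\delta$ taken modulo $2\pi$).

In any limit, $\sA$ and $\sB$ are continuous martingales. It\^o's formula for $\sB$ gives $d\la\sA,\sA\ra=-2\sA^2dt$, that is, $d\la\xi\ra=2\,dt$. Then $d\sA=-i\sA\,d\xi$, so $\xi-\xi_0$ is $\sqrt2$ times a Brownian motion. By Lemma \ref{L:disc}(iii), $\xi_0$ is uniform.

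\emph{The curve.} Couple so that $\xi^\delta\to\xi$ almost surely, and let $\hat\gamma$ be the curve driven by $\xi$. The sets $\partial\D\cup\hat\gamma[0,t]$, $t\le T$, are uniformly locally connected. So \cite[Section 2.2]{Pom}
\begin{equation}\label{tip}
\sup_{t\le T}\diam f_t(\D\cap B(1,\ell))\to0\qquad\text{as }\ell\to0 .
\end{equation}

Fix $h>0$ and $s\in h\Z\cap[0,T]$. Map the slit domain at step $k(s)$ to $\D$, with the tip going to $1$. By \eqref{hull}, the image of the curve leaves $B(1,c\sqrt h)$ before time $s+h$. A loop-erasure visits its points in the same order as the walk. So by Lemma \ref{L:hwalk}(ii), with $\ell'=c\sqrt h$, the image of $\hat\gamma^\delta[s+h,\infty]$ lies in some $\varrho\D$ with probability as close to $1$ as we wish. Only finitely many values of $s$ are involved, so one $\varrho$ serves for all.

By \eqref{hull} again, the image of $\hat\gamma^\delta[s+h,s+2h]$ lies in $B(1,\ell)$, where $\ell$ is a constant times $\sqrt h$ plus the modulus of continuity of $\xi$ at $2h$. On $\varrho\overline\D$ the discrete uniformising maps converge uniformly to $f_s$. Hence $\hat\gamma^\delta[s+h,s+2h]$ lies within $o(1)$ of $f_s(\D\cap B(1,\ell))$, and so does $\hat\gamma[s+h,s+2h]$. On $[0,h]$ both curves are within $\ell+o(1)$ of $e^{i\xi_0}$. Letting $h\to0$ and using \eqref{tip}, we get $\hat\gamma^\delta\to\hat\gamma$ uniformly on $[0,T]$, in probability.

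Finally, $\hat\gamma^\delta[0,T]$ meets $\overline B(0,e^{-T})$ by the Schwarz lemma. If $\hat\gamma^\delta[T,\infty]$ leaves $B(0,\eps)$, then the walk visits $\overline B(0,e^{-T})$ after leaving $B(0,\eps)$. By Lemma \ref{L:hwalk}(i), for $T=T(\eps)$ large,
\begin{equation}\label{tail}
\limsup_{\delta\to0}\P\big(\hat\gamma^\delta[T,\infty]\not\subset B(0,\eps)\big)\le\eps .
\end{equation}
This completes the proof.
\end{proof}

Note that \eqref{tail} holds for any drift, and for any $h$-walk with the same $T(\eps)$.

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{T:main}(a)]
Apply Proposition \ref{P:zero} to the walk $\tilde p_\delta$ of Proposition \ref{P:tilt}. By contiguity, the laws of $(\xi^\delta,\hat\gamma^\delta)$ for the original walk are tight. Moreover every subsequential limit $\Q$ is absolutely continuous with respect to SLE$_2$ from a uniform point.

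By Lemma \ref{L:disc}(iii), $e^{i\xi_0}$ has the exit law of the diffusion under $\Q$. By \eqref{approx} and \eqref{contM}, the bounded processes $M_t(x)$ are $\Q$-martingales. Conditioning on $\xi_0$ and applying Proposition \ref{P:char} identifies $\Q$. So $\hat\gamma^\delta$ converges to the stated limit in the disc.

It remains to apply $\psi_\delta$. For each $t>0$ the limit $\hat\gamma[t,\infty]$ is compact in $\D$, so $\gamma^\delta$ converges on $[t,\infty]$. Given $\varrho<1$, for small $t$ the curve $\hat\gamma^\delta[0,t]$ avoids $\varrho\overline\D$ with high probability. Then $\gamma^\delta[0,t]$ is contained in the part of the walk after it first leaves $\psi_\delta(\varrho\D)$. By Koebe's theorem, the distance to $\partial\Omega_\delta$ at that time is at most
\[
\max_{|w|=\varrho}Y(w)|\psi'(w)|+o(1).
\]
This is small for $\varrho$ near $1$, as $\Omega$ is bounded. By Lemma \ref{L:loop}, this part of the walk has small diameter with high probability. Hence $\psi(\hat\gamma)$ extends continuously to $t=0$, and $\gamma^\delta$ converges to it in law.
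\end{proof}

\subsection{Conditioning on the exit point}

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
By rotation we may take $\theta=0$. Let $\Lambda_j=\{e^{i\vartheta}:|\vartheta|<1/j\}$. By the above, the curve $\hat\gamma^\delta$ conditioned to start in $\Lambda_j$ converges to a law $\mu_j$. This law is a mixture of the laws of SLE$_2^\beta$ from points of $\Lambda_j$.

SLE$_2^\beta$ from $e^{i\vartheta}$ is a rotation of the curve from $1$ for the rotated field, and the rotated field tends to $\beta$ in $L^2$ as $\vartheta\to0$. By Lemma \ref{L:cont}, $\mu_j$ converges on each interval $[0,T]$ to SLE$_2^\beta$ from $1$. The bound \eqref{tail} is uniform in $j$, so it passes to the limit. Thus the limit curve tends to $0$, and the convergence holds on $[0,\infty]$. We can therefore choose $j(\delta)\to\infty$ so slowly that $\hat\gamma^\delta$, conditioned to start in $\Lambda_{j(\delta)}$, converges to SLE$_2^\beta$ from $1$.

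The walk conditioned to exit through $a_\delta$ and the walk conditioned to exit in $\Lambda_{j(\delta)}$ are an $h$-walk and an $h'$-walk. Proposition \ref{P:poisson} applies to both $h$ and $h'$, so $h-h'\to0$ uniformly away from $1$. Hence, for any $\ell>0$, the two walks can be coupled to agree until they enter $B(1,\ell)$, with probability tending to $1$.

Given $\eps>0$, use Lemma \ref{L:hwalk}(ii) twice to choose $\ell<\ell'<\eps$. With high probability both walks stay in $B(1,\eps)$ after entering $B(1,\ell')$, and stay in $B(1,\ell')$ after entering $B(1,\ell)$. Consider the loop-erasure of their common part. The later steps lie in $B(1,\ell')$, so they cannot erase anything before its first vertex in $B(1,\ell')$. Thus the two final loop-erasures agree up to that vertex, and both remain in $B(1,\eps)$ afterwards. Their distance is at most $2\eps$, so they have the same limit.
\end{proof}

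\section{General diffusions, dimers and conformal covariance}\label{s:cor}

\begin{proof}[Proof of Corollary \ref{C:elliptic}]
Modify $(a_{jk})$ away from $\overline V$ so that it is the identity outside a compact set. By the Korn--Lichtenstein theorem there is a $C^2$ diffeomorphism $\Phi$ of the plane in which the second-order part becomes a positive continuous multiple of $\Delta$. By It\^o's formula, $\Phi(X)$ is a time change of a diffusion \eqref{diffusion} with bounded drift. So the graphs $\Phi(\cG_\delta)$ satisfy (H1) and (H2) in $\Phi(V)$. Carath\'eodory convergence is preserved by $\Phi$, and loop-erasure does not depend on the drawing of the graph. Apply Theorem \ref{T:main}(a).
\end{proof}

The \textbf{uniform crossing estimate} is the following statement. Take a horizontal or vertical $3\ell\times\ell$ rectangle with $\ell\ge C\delta$, and the balls of radius $\ell/4$ centred in its two end squares. From either ball, the walk reaches the other before leaving the rectangle with probability at least $c>0$.

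We use two consequences of this estimate, due to Berestycki, Laslier and Ray \cite{BLR1,BLR2}. We take them in the form in which they are applied to these same dimer models in \cite[proof of Proposition 5.3]{BHS}.
\begin{itemize}
\item If every finite family of branches converges in law, then the tree converges in Schramm's topology \cite{Sch}.
\item If the tree converges, then the centred height function converges in law against test functions. The law of the limit is determined by that of the limiting tree.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{C:dimers}]
Let $V$ be a large disc. The lattice walk satisfies (H1) and (H2). Run Wilson's algorithm from vertices converging to distinct points $z_1,\dots,z_k$ of $\Omega$. Suppose the first $j$ branches converge, and couple them so that they converge almost surely. Their limits miss $z_{j+1}$, by absolute continuity with respect to SLE$_2$. Their complements are simply connected, and converge in the Carath\'eodory sense as seen from $z_{j+1}$. So Theorem \ref{T:main}(a) applies to the next branch. By induction all $k$ branches converge jointly, to a law which depends only on $(\Omega,\alpha)$.

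The uniform crossing estimate holds for simple random walk. The relative entropy of one of its steps with respect to a step with weights \eqref{weights} is $O(\delta^2)$. It leaves a rectangle in $V$ after $O(\delta^{-2})$ steps on average. So the relative entropy $\mathsf H$ of the stopped walks is bounded. An event of probability $q$ for simple random walk has probability at least $\exp(-(\mathsf H+\log2)/q)$ for the weighted walk. Hence the crossing estimate holds for the weights \eqref{weights}, and (a) follows from the two facts above.

For (b), note that $(\Psi\circ\psi)^*\tilde\alpha=\psi^*\alpha$. So $\tilde\alpha$ is admissible, and the two curves are images of the same curve in $\D$. The same applies in every simply connected subdomain, and $\Psi$ maps the exit law of one diffusion to that of the other. Hence it matches each step of Wilson's algorithm.
\end{proof}

\appendix

\section{An estimate along \texorpdfstring{SLE$_2$}{SLE2}}\label{A:SLE}

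\begin{proof}[Proof of Lemma \ref{L:key}]
Let $S=Y/r$, so that $S\le2$, $S=rP$ and $S^2=PY$. For $0<t\le1$ define the following functions on $\D$:
\[
F=P^{3/8}Y^{1/8}=S^{1/2}r^{-1/4},\qquad\omega^{\rm in}_t=t^{1/8}Fr^{-2},\qquad\omega_t^{\rm out}=t^{-7/8}F\,\1_{r^2>t/4},
\]
and $\omega_t=\omega^{\rm in}_t+\omega_t^{\rm out}$. We will show that
\begin{gather}
I(\beta_t)^2+t^{1/8}I^*(\beta_t)^2\le C\int_\D|\beta_t|^2\,\omega_t,\label{CS}\\
\E\int_0^1\omega_t(w_t(z))\,dt\le C\qquad\text{for }z\in\D\setminus\{0\}.\label{lyap}
\end{gather}
By a change of variables, $\int|\beta_t|^2\omega_t=\int|\beta(z)|^2\omega_t(w_t(z))\,dz$. So these two bounds imply the lemma.

\emph{Proof of \eqref{CS}.} In polar coordinates $w=1-re^{i\vartheta}$ we have $S=2\cos\vartheta-r$. The integral of $S^{-1/2}$ over $\{\vartheta:S>0\}$ is bounded uniformly in $r$. Therefore
\[
\int_\D\frac{r^{-4}}{\omega_t}\le Ct^{-1/8}\int_0^{\sqrt t/2}r^{-3/4}\,dr+Ct^{7/8}\int_{\sqrt t/2}^\infty r^{-11/4}\,dr\le C .
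\]
Also
\[
t^{1/8}\int_\D\frac{r^{-4}Y^{-1/5}}{\omega^{\rm in}_t}=\int_\D r^{-5/4}Y^{-7/10}<\infty,
\]
because $\frac7{10}<1$ and $\frac54+\frac7{10}<2$. Now \eqref{CS} follows from Cauchy--Schwarz.

\emph{Proof of \eqref{lyap}.} Fix $z$, and let a subscript $t$ on $P,Y,r,F$ denote evaluation at $w_t=w_t(z)$. Put $P^*=\sup_tP_t$. Since $P_t$ is a positive local martingale, $\E(P^*)^{1/8}\le CP_0^{1/8}$. We have $F\le CP^{1/4}$, and $Y_t$ is decreasing. So $P_t\le\min(P^*,4Y_0/t)$ whenever $r_t^2>t/4$. It follows that
\[
\int_0^1\omega_t^{\rm out}(w_t)\,dt\le C\int_0^\infty t^{-7/8}\min(P^*,4Y_0/t)^{1/4}\,dt=C'(P^*Y_0)^{1/8}.
\]
The expectation of the right-hand side is at most $C(P_0Y_0)^{1/8}\le C$.

Next, $P_t^{3/8}$ is a local supermartingale. By \eqref{loewner}, the drift of $t^{1/8}F_t$ is at most
\[
t^{1/8}F_t\Big(\frac1{8t}-\frac{|w_t|^2}{4r_t^2}\Big).
\]
If $r_t^2\le t/4$, then $|w_t|\ge\frac12$ and the bracket is at most $-1/(32r_t^2)$. Otherwise it is at most $1/(4t)-1/(32r_t^2)$. So the drift is at most $\frac14\omega^{\rm out}_t(w_t)-\frac1{32}\omega_t^{\rm in}(w_t)$. The process $t^{1/8}F_t$ is nonnegative and starts at $0$. By localisation and monotone convergence,
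\[
\E\int_0^1\omega_t^{\rm in}(w_t)\,dt\le8\,\E\int_0^1\omega_t^{\rm out}(w_t)\,dt\le C .\qedhere
\]
\end{proof}

\section{Discrete Beurling estimates}\label{A:discrete}

\begin{lem}\label{L:loop}
For every small $\eps>0$ there are $\eps',\delta_0>0$ with the following property. If $\delta<\delta_0$ and $y\in V_0$ is a vertex, then with probability at least $1-\eps$ the walk from $y$ disconnects $B(y,\eps')$ from $\partial B(y,\eps)$ before leaving $B(y,\eps)$. On this event, if $y$ is within $\eps'$ of the boundary of a simply connected domain $D\subset V_0$ containing it, the walk hits $\partial D$ before leaving $B(y,\eps)$.
\end{lem}

\begin{proof}
Otherwise the first statement fails along sequences $\eps'_n\to0$, $\delta_n\to0$ and $y_n\to y\in V_0$. By (H2) we can couple the walks so that they converge almost surely to the diffusion from $y$. Before leaving $B(y,\eps/2)$, the diffusion almost surely closes a loop around $y$ by crossing its own past. Every sufficiently close curve then disconnects a fixed neighbourhood of $y$. This is a contradiction. The second statement holds because $\C\setminus D$ is connected and unbounded.
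\end{proof}

\begin{proof}[Proof of Lemma \ref{L:disc}]
We use two classical facts, whose constants are uniform in $n$. By Beurling's estimate, a curve in $D_n$ of diameter $d$ is mapped by $\psi_n^{-1}$ to a curve of diameter at most $C\sqrt d$. This gives (i). By Wolff's lemma \cite[Proposition 2.2]{Pom}, for $\zeta\in\partial\D$ there is $\ell\in(\eps',\sqrt{\eps'})$ such that the crosscut $\psi_n(\D\cap\partial B(\zeta,\ell))$ has length at most $C/\sqrt{\log(1/\eps')}$.

For (ii), take $\zeta=y/|y|$. Until the walk reaches this crosscut, its image stays in $B(\zeta,\sqrt{\eps'})$. If it does reach the crosscut, it is then within Euclidean distance $C/\sqrt{\log(1/\eps')}+o(1)$ of $\partial D_n$. By Lemma \ref{L:loop}, with high probability the rest of the walk has small Euclidean diameter. By the first fact, its image also has small diameter.

For (iii), assumption (H2) and the convergence of $\psi_n$ give convergence up to the exit time of $\varrho\D$, for each $\varrho<1$. By (ii), the remaining part of the walk is small with high probability when $\varrho$ is close to $1$. The same is true for the diffusion, which converges at its exit time.
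\end{proof}

\end{document}
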